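# Adaptive Bayesian estimation in indirect Gaussian sequence space models: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the operators for which a posterior distribution can concentrate at the oracle rate in an indirect Gaussian sequence space model. The criterion is a summability condition if the prior may depend on the noise level, and an iterated logarithm condition if it may not. Two further conditions decide whether a Bayes estimator can attain the oracle risk up to a constant, and with constant one. When the relevant condition holds, an explicit hierarchical prior succeeds uniformly over all square summable parameters. When one of the first three fails, every admissible method misses the oracle rate outside a meagre set of parameters. For arbitrary operators we find the best attainable penalised oracle rates. We also construct a proper prior that depends neither on the noise level nor on the operator, and whose Bayes estimator attains Pinsker's constant adaptively for a wide class of operators.

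*Keywords:* hierarchical Bayes, posterior concentration, oracle inequality, severely ill-posed problem, adaptation.

## 1 Introduction

The amount of regularisation needed in a statistical inverse problem depends on the unknown solution, and a hierarchical prior offers a way to let the data decide. We ask how well this can be done in the indirect Gaussian sequence space model
$$Y_j=\lambda_j\theta_j+\sqrt\epsilon\,\xi_j,\qquad j\ge1. \tag{1.1}$$
Here $\theta\in\ell^2$ is unknown, the $\xi_j$ are independent standard normal variables, and the noise level $\epsilon$ and the bounded sequence $\lambda$ are known. With
$$\Lambda_j=\lambda_j^{-2},\qquad S_m=\sum_{j\le m}\Lambda_j,\qquad \mathfrak b_m(\theta)=\sum_{j>m}\theta_j^2,$$
the usual benchmark is the oracle rate
$$\Phi^\circ_\epsilon(\theta)=\min_{m\ge1}\,[\mathfrak b_m(\theta)\vee\epsilon S_m].$$

Johannes, Simoni and Schenk (2015), JSS below, constructed a hierarchical sieve prior whose posterior and Bayes estimator attain this rate (their Theorems 4.3 and 4.4). They require that $\lambda$ decays regularly and at most polynomially, that bias and variance are balanced at the oracle dimension, and that this dimension grows faster than $\log(1/\epsilon)$. Their prior depends on $\epsilon$ and $\lambda$, and their constants depend on $\theta$.

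One would like the same conclusion for every $\theta$ and every $\lambda$. We show that all restrictions on $\theta$ can be removed, by using a different prior, and we identify exactly what must be assumed about $\lambda$.

| Goal, for all $\theta\in\ell^2$ | Attainable if and only if | Case $\Lambda_j=e^{j^b}$ |
|---|---|---|
| Oracle concentration, prior may depend on $\epsilon$ | $\sum_j e^{-KS_j/\Lambda_j}<\infty$ for some $K$ | $b<1$ |
| Oracle concentration, one prior for all $\epsilon$ | $\Lambda_j\log\log(3\Lambda_j)=O(S_j)$ | $b<1$ |
| Oracle risk up to a constant | $\Lambda_j\log\Lambda_j=O(S_j)$ | $b\le1/2$ |
| Risk of the best monotone filter, with constant $1+o(1)$ | $\Lambda_j\log\Lambda_j=o(S_j)$ | $b<1/2$ |

Necessity in the first row holds for all procedures, and in the last two rows for all estimators, Bayesian or not. Sufficiency in the last three rows is achieved by proper priors that do not depend on $\epsilon$. The first three equivalences remain true when $S$ is replaced by any larger non-decreasing sequence, which gives the price of adaptation for the remaining operators.

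The closest Bayesian result after JSS is due to Belitser (2017). He proves oracle concentration, uniformly over $\ell^2$, for an empirical Bayes posterior in mildly ill-posed problems. Babenko and Belitser (2010) had studied oracle rates in the direct model. Also in the direct model, Gao and Zhou (2016) obtain minimax rates without logarithmic loss from a block prior free of $\epsilon$, and Yano and Komaki (2016b) obtain non-asymptotic bounds from a prior depending on $\epsilon$. The procedures of Knapik, Szabó, van der Vaart and van Zanten (2016) and of Agapiou, Castillo and Egels (2026) adapt up to logarithmic factors. For severely ill-posed problems, Ray (2013) and Agapiou, Stuart and Zhang (2014) derive logarithmic rates over Sobolev classes.

More is known about the risk of frequentist estimators. Cavalier and Tsybakov (2002) prove sharp oracle inequalities for a penalised blockwise Stein rule. Tsybakov (2000) shows that exponential ill-posedness can force a logarithmic loss. Golubev (2010) proves an oracle inequality with a logarithmic penalty for all decreasing $\lambda$; see also Li and Werner (2023). The logarithm in the last two rows is therefore familiar. To our knowledge, the first two rows, the attainment of the last two by a single proper prior, and the operator-free priors of Theorem 4.6 are new.

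Our construction borrows blocking from Cavalier and Tsybakov (2002), Cai (1999) and Gao and Zhou (2016). It uses beta mixtures of normal laws, which go back to Strawderman (1971); see also Armagan, Dunson and Clyde (2011). Yano and Komaki (2016a) use improper blockwise Stein priors for sharp adaptive prediction. Our lower bounds rest on the change of measure used by Brown and Low (1996) and Tsybakov (2000). Hoffmann, Rousseau and Schmidt-Hieber (2015) apply a related argument to posteriors.

Section 2 introduces the priors. Section 3 gives the necessary conditions, and Section 4 shows that they are sufficient. All longer proofs are deferred to the appendices.

## 2 Basic model assumptions

Throughout, $0<\epsilon\le1$ and $0<|\lambda_j|\le1$, so that $\Lambda_j\ge1$. The upper bound on $\lambda$ is a normalisation, and no monotonicity is assumed.

A *procedure* is a family of Markov kernels, indexed by $\epsilon$, that draws $\vartheta\in\ell^2$ given $Y$. Posteriors, empirical Bayes posteriors and estimators are examples. We write $\mathbb P_\theta$ for the joint law of $(Y,\vartheta)$. For a posterior this means $\mathbb P_\theta(\vartheta\in A)=\mathbb E_\theta\Pi(A\mid Y)$. For given $\epsilon$ the laws of $Y$ are mutually equivalent, so the version of the posterior is immaterial. A *fixed prior* is a probability measure on $\ell^2$ that does not depend on $\epsilon$.

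Our priors are determined by a *design*, that is, a partition of $\mathbb N$ into finite cells $c$ together with weights $x_c$. Put
$$n_c=|c|,\qquad \Lambda_c^+=\max_{j\in c}\Lambda_j,\qquad R_c=\Lambda_c^+\big/\min_{j\in c}\Lambda_j,\qquad a_c=e^{-8x_c}.$$

**Assumption 1.** We have $x_c\ge\log(n_c+2)$ and $\sum_ce^{-x_c}<\infty$, and $R_c\le R$ for some constant $R$ and all $c$.

**Assumption 2.** For all $c$, $\Lambda_c^+\le R\exp(e^{x_c})$.

Let the variables $U_c$ be independent with $P(U_c\le u)=\{u/(1+u)\}^{a_c}$ for $u>0$. Given these, let the $\vartheta_j$ be independent with $\vartheta_j\sim\mathcal N(0,\tau_c)$ for $j\in c$. We consider two choices of the variances:
$$\Pi:\quad\tau_c=\exp(e^{x_c})\,U_c,\qquad\qquad \Pi_\epsilon:\quad\tau_c=\epsilon\Lambda_c^+\,U_c\mathbf 1\{U_c\ge1/2\}. \tag{2.1}$$
The prior $\Pi$ depends on the design only.

Under Assumption 1 both priors live on $\ell^2$. Indeed, $P(U_c>u)\le a_c\log(1+1/u)$, so almost surely $U_c\le\exp(-2e^{x_c})$ for all but finitely many $c$. Hence $\sum_cn_c\tau_c<\infty$ almost surely.

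The posterior factorises over the cells, and each factor is a one-dimensional mixture of normal laws. The Bayes estimator $\hat\theta$ is given by $\hat\theta_j=E[\vartheta_j\mid Y]$.

## 3 Optimal concentration rate

### 3.1 Penalised oracle rates

A *penalty* is a non-decreasing sequence $\Gamma$ with $\Gamma_m\ge S_m$. This lower bound is natural, since $\epsilon S_m$ is the minimax risk over $\{\mathfrak b_m=0\}$. The associated rate is
$$\Phi^\Gamma_\epsilon(\theta)=\min_{m\ge1}\,[\mathfrak b_m(\theta)\vee\epsilon\Gamma_m],$$
and $\Gamma=S$ gives $\Phi^\circ$. A procedure *concentrates at $\theta$* with rate $\Phi^\Gamma$ if
$$\lim_{K\to\infty}\limsup_{\epsilon\to0}\ \mathbb P_\theta\big(\|\vartheta-\theta\|^2>K\Phi^\Gamma_\epsilon(\theta)\big)=0. \tag{3.1}$$
It *concentrates uniformly* with this rate if, for some constant $K$,
$$\lim_{t\to\infty}\ \sup_{0<\epsilon\le1}\ \sup_{\theta\in\ell^2}\ \mathbb P_\theta\big(\|\vartheta-\theta\|^2>K\Phi^\Gamma_\epsilon(\theta)+t\epsilon\big)=0. \tag{3.2}$$
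Since $\Phi^\Gamma_\epsilon\ge\epsilon$, (3.2) implies (3.1) at every $\theta$.

To discuss constants, let
$$\mathcal R_\epsilon(\theta)=\inf_h\sum_j\{(1-h_j)^2\theta_j^2+\epsilon\Lambda_jh_j^2\},$$
where $h$ ranges over non-increasing sequences in $[0,1]$. This is at most the risk of the best projection estimator. An estimator $\hat\theta$ is *sharp* if for each $\kappa>0$ there is a constant $C_\kappa$ such that
$$\mathbb E_\theta\|\hat\theta-\theta\|^2\le(1+\kappa)\mathcal R_\epsilon(\theta)+C_\kappa\epsilon\qquad\text{for all }\theta\in\ell^2,\ 0<\epsilon\le1. \tag{3.3}$$

### 3.2 Necessary conditions

Write $\rho_j=\Gamma_j/\Lambda_j\ge1$ and consider the following conditions.

- **(A)** $\sum_j\exp(-K\rho_j)<\infty$ for some $K$.
- **(B)** $\log\log(3\Lambda_j)=O(\rho_j)$.
- **(C)** $\log\Lambda_j=O(\rho_j)$.
- **(D)** $\Lambda_j\log\Lambda_j=o(S_j)$.

**Theorem 3.1 (Limits of adaptation).** *Let $\Gamma$ be a penalty.*

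*(i) If (A) fails, then for every procedure the set of $\theta$ satisfying (3.1) is meagre in $\ell^2$.*

*(ii) If (B) fails, the same is true for the posterior of every fixed prior.*

*(iii) If (C) fails, then for every estimator the set of $\theta$ with $\mathbb E_\theta\|\hat\theta-\theta\|^2=O(\Phi^\Gamma_\epsilon(\theta))$ as $\epsilon\to0$ is meagre.*

*(iv) If (D) fails, no estimator is sharp.*

The next assertion shows that a prior cannot be chosen in complete ignorance of the operator.

**Proposition 3.2.** *For every fixed prior there is a sequence $\lambda$, satisfying (B) with $\Gamma=S$, for which the posterior does not concentrate uniformly with rate $\Phi^\circ$.*

**Illustration 1.** Take $\Gamma=S$.

(a) Assumption 4 of JSS gives $\Lambda_j\asymp\max_{i\le j}\Lambda_i\asymp S_j/j$ and $\Lambda_{2j}=O(\Lambda_j)$. Thus $\Lambda$ grows at most polynomially, and (A)–(D) all hold.

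(b) If $\Lambda_j=\exp(j^b)$, then $\rho_j\asymp j^{(1-b)_+}$. This gives the last column of the table in Section 1. The sequence $\Lambda_j=\exp\{j/\log(j+2)\}$ has $\rho_j\asymp\log(j+2)$ and still satisfies (A) and (B).

(c) Let $j_n=\lceil\exp(\exp(n^2))\rceil$ and $\Lambda_{j_n}=j_n/n$, with $\Lambda_j=1$ otherwise. Then $j\le S_j\le3j$, so (A) holds and (B) fails. For this operator, oracle concentration is possible only if the prior depends on the noise level.

## 4 Data-driven Bayesian estimation

We begin with an arbitrary design. Summing over the cells that meet $\{1,\dots,m\}$, define
$$P_m=\sum_{\min c\le m}\Lambda_c^+n_c,\qquad Q_m=\sum_{\min c\le m}\Lambda_c^+x_c.$$

**Proposition 4.1.** *Let Assumption 1 hold, and suppose $P_m+Q_m=O(\Gamma_m)$.*

*(i) The posterior of $\Pi_\epsilon$ concentrates uniformly with rate $\Phi^\Gamma$. Under Assumption 2, so does the posterior of $\Pi$.*

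*(ii) If Assumption 2 holds and $\sum_c\Lambda_c^+a_c<\infty$, then the Bayes estimator of $\Pi$ satisfies, for some $K$,*
$$\mathbb E_\theta\|\hat\theta-\theta\|^2\le K\Phi^\Gamma_\epsilon(\theta)\qquad\text{for all }\theta\in\ell^2,\ 0<\epsilon\le1. \tag{4.1}$$

*(iii) If, in addition to the hypotheses of (ii), $R_c\to1$, $P_m\le(1+o(1))S_m$ and $Q_m=o(S_m)$, then this estimator is sharp.*

Given a penalty $\Gamma$, form the blocks $J_k=\{j:2^k\le\Gamma_j<2^{k+1}\}$, $k\ge0$, and let $M_k=\max_{j\in J_k}\Lambda_j$. For constants $R\ge2$ and $K_0$, take as cells and weights
$$c=\{j\in J_k:R^{-l-1}M_k<\Lambda_j\le R^{-l}M_k\},\qquad x_c=K_0\frac{2^{k+1}}{M_k}+l+\log(n_c+2), \tag{4.2}$$
where $k,l\ge0$. Empty blocks and cells are always discarded.

**Theorem 4.2 (Oracle posterior concentration rate).** *Use the design (4.2) with $K_0$ sufficiently large.*

*(i) Under (A), the posterior of $\Pi_\epsilon$ concentrates uniformly with rate $\Phi^\Gamma$.*

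*(ii) Under (B), so does the posterior of the fixed prior $\Pi$.*

*(iii) Suppose also that $\Gamma=S$ and*
$$\Lambda_i<R\Lambda_j\quad\text{whenever}\quad 1/2\le S_i/S_j\le2. \tag{4.3}$$
*Then in both cases there is a constant $K$ such that*
$$\lim_{t\to\infty}\ \inf_{\epsilon,\theta}\ \mathbb P_\theta\big(K^{-1}\Phi^\circ_\epsilon(\theta)-t\epsilon\le\|\vartheta-\theta\|^2\le K\Phi^\circ_\epsilon(\theta)+t\epsilon\big)=1.$$

If $\theta$ has infinitely many non-zero coordinates, then $\Phi^\circ_\epsilon(\theta)/\epsilon\to\infty$. Part (iii) then gives
$$\lim_{\epsilon\to0}\mathbb E_\theta\,\Pi\big((2K)^{-1}\Phi^\circ_\epsilon(\theta)\le\|\vartheta-\theta\|^2\le2K\Phi^\circ_\epsilon(\theta)\ \big|\ Y\big)=1.$$
This is the conclusion of Theorem 4.3 of JSS, with no further condition on $\theta$ and with $K$ independent of $\theta$. Condition (4.3) holds for a suitable $R$ in Illustration 1(a) and 1(b), because there $\Lambda_j$ and $\rho_j$ are both non-decreasing up to constants.

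**Theorem 4.3 (Oracle optimal Bayes estimator).**

*(i) Under (C), the Bayes estimator of the fixed prior $\Pi$ with design (4.2) and $K_0$ sufficiently large satisfies (4.1).*

*(ii) Under (D), there is a design for which the Bayes estimator of $\Pi$ is sharp and the posterior concentrates uniformly with rate $\Phi^\circ$.*

Theorems 3.1, 4.2 and 4.3 prove the equivalences announced in the introduction. They also settle the case of an arbitrary operator. Define
$$\Gamma^{\mathrm B}_m=S_m+\max_{j\le m}\Lambda_j\log\log(3\Lambda_j),\qquad \Gamma^{\mathrm C}_m=S_m+\max_{j\le m}\Lambda_j\log\Lambda_j .$$
A penalty satisfies (B) exactly when $\Gamma^{\mathrm B}_m=O(\Gamma_m)$, and (C) exactly when $\Gamma^{\mathrm C}_m=O(\Gamma_m)$. The next assertion follows.

**Corollary 4.4 (Price of adaptation).** *For every $\lambda$, and up to constants, $\Gamma^{\mathrm B}$ is the smallest penalty whose rate is attained at every $\theta$ by the posterior of a fixed prior. Likewise, $\Gamma^{\mathrm C}$ is the smallest penalty whose rate is attained in risk at every $\theta$ by an estimator, and this estimator can be taken to be the Bayes estimator of a fixed prior.*

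Now let $\mathfrak a$ be a positive sequence that decreases to zero, and put
$$\Theta=\Big\{\theta:\sum_j\theta_j^2/\mathfrak a_j\le r\Big\},\qquad \Phi^{\star}_\epsilon=\min_m[\mathfrak a_m\vee\epsilon\Gamma_m].$$

**Corollary 4.5 (Minimax optimality).** *A procedure satisfying (3.2) also satisfies*
$$\lim_{\epsilon\to0}\sup_{\theta\in\Theta}\mathbb P_\theta\big(\|\vartheta-\theta\|^2>2K(1\vee r)\Phi^\star_\epsilon\big)=0.$$
*A sharp estimator, in particular that of Theorem 4.3(ii), satisfies for every such $\Theta$*
$$\sup_{\theta\in\Theta}\mathbb E_\theta\|\hat\theta-\theta\|^2=(1+o(1))\inf_{\tilde\theta}\sup_{\theta\in\Theta}\mathbb E_\theta\|\tilde\theta-\theta\|^2\qquad(\epsilon\to0).$$

The corresponding uniform statement for the posterior in JSS (Theorem 4.6(ii)) needs a diverging factor in place of our constant.

**Illustration 2.** Let $\Lambda_j=\exp(j^b)$, a case excluded by Assumption 4 of JSS.

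(a) For $\mathfrak a_j=j^{-2p}$ and any $b>0$, the penalty $\Gamma^{\mathrm C}$ gives the minimax rate $|\log\epsilon|^{-2p/b}$, both for the posterior and in risk.

(b) For $b=1$ and $\mathfrak a_j=e^{-pj}$, the minimax rate is $\epsilon^{p/(p+1)}$. The penalty $\Gamma^{\mathrm B}$ gives posterior concentration at rate $(\epsilon\log|\log\epsilon|)^{p/(p+1)}$. The penalty $\Gamma^{\mathrm C}$ gives the risk $(\epsilon|\log\epsilon|)^{p/(p+1)}$, which displays the logarithmic loss found by Tsybakov (2000).

If $\lambda$ varies smoothly, the design need not depend on it. In the next theorem the cells are consecutive intervals $I_1,I_2,\dots$, with lengths $n_k$ and weights $x_k$. The two priors are thus free of $\theta$, $\epsilon$ and $\lambda$.

**Theorem 4.6 (Operator-free priors).**

*(i) Let $n_k=\lceil\log(k+2)\rceil$ and $x_k=2n_k$. If $\Lambda_i\asymp\Lambda_j$ uniformly for $j\le i\le j+\log j$, then the posterior of $\Pi$ concentrates uniformly with rate $\Phi^\circ$.*

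*(ii) Let $n_k=k$ and $x_k=(k+2)/\log(k+2)$. Suppose that $\log\Lambda_j=O(j^b)$ for some $b<1/2$, and that $\Lambda_i\asymp\Lambda_j$ uniformly for $j\le i\le j+\sqrt j$. Then $\Pi$ satisfies (3.2) and (4.1) with $\Gamma=S$. If moreover $\Lambda_i/\Lambda_j\to1$ uniformly in this range as $j\to\infty$, its Bayes estimator is sharp.*

Both priors cover all operators allowed in the adaptive results of JSS. The first also covers $\Lambda_j=\exp(j^b)$ for every $b<1$. The second attains Pinsker's constant over every $\Theta$, simultaneously for all $\Lambda_j=j^{2a}$ with $a\ge0$ and all $\Lambda_j=\exp(j^b)$ with $b<1/2$.

**Conclusions and perspectives.** Oracle concentration without any condition on the operator is impossible, and (A)–(D) mark the exact boundaries of the four goals considered here. We have not determined the best constant in the risk when (D) fails. The two-sided bound of Theorem 4.2(iii) is proved only under (4.3). Operators that are themselves observed with noise are not treated.

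## Appendix A: Proofs of Section 3

We write $\Phi=\Phi^\Gamma$ and denote the unit vectors by $e_j$. Let $d^2=\epsilon^{-1}\sum_j\lambda_j^2(\theta_j-\theta_j')^2$. The likelihood ratio of $\mathbb P_{\theta'}$ to $\mathbb P_\theta$ has second moment $e^{d^2}$. The Cauchy–Schwarz inequality and Pinsker's inequality give, for every event $A$,
$$\mathbb P_\theta(A)\ge e^{-d^2}\,\mathbb P_{\theta'}(A)^2,\qquad|\mathbb P_\theta(A)-\mathbb P_{\theta'}(A)|\le d/2. \tag{A.1}$$

**Proof of Theorem 3.1.** For $K\in\mathbb N$, let $E_K$ be the set of $\theta$ such that
$$\mathbb P_\theta\big(\|\vartheta-\theta\|^2>K\Phi_\epsilon(\theta)\big)\le1/8\qquad\text{for all }\epsilon\le1/K. \tag{A.2}$$
For part (iii), replace the inequality in (A.2) by $\mathbb E_\theta\|\hat\theta-\theta\|^2\le K\Phi_\epsilon(\theta)$.

The map $\theta\mapsto\Phi_\epsilon(\theta)^{1/2}$ is Lipschitz, and $\theta\mapsto\mathbb P_\theta$ is continuous in total variation. By Fatou's lemma, with truncation of the loss in case (iii), $E_K$ is closed. The set in the statement is contained in $\bigcup_KE_K$. If it is not meagre, some $E_K$ contains an open ball $\mathcal O$. We may assume that its centre $\theta^0$ is supported in $\{1,\dots,m\}$ for some $m$. We deduce (A), (B) and (C), respectively.

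*Part (i).* Let $F\subset\{m+1,m+2,\dots\}$ be finite. For small $\epsilon$, the points $\theta^j=\theta^0+3\sqrt{K\epsilon\Gamma_j}\,e_j$, $j\in F$, lie in $\mathcal O$, and $\Phi_\epsilon(\theta^j)\le\epsilon\Gamma_j$. The events $A_j=\{\|\vartheta-\theta^j\|^2\le K\epsilon\Gamma_j\}$ are pairwise disjoint. By (A.1) and (A.2),
$$\mathbb P_{\theta^0}(A_j)\ge\tfrac12e^{-9K\rho_j}.$$
Hence $\sum_{j\in F}e^{-9K\rho_j}\le2$ for every $F$, which is (A).

*Part (ii).* Let $\Pi$ be the fixed prior, and fix $j>m$. Choose $\epsilon_0\le1/K$ so small that $\mathcal O$ contains the closed ball around $\theta^0$ of radius $\sqrt{\epsilon_0}(1+\sqrt{\Lambda_j})$. Let $B$ and $B'$ be the closed balls around $\theta^0$ of radii $\sqrt{\epsilon_0}$ and $2\sqrt{K\Gamma_m\epsilon_0}$.

We first compare their prior masses. At noise level $\epsilon_0/(K\Gamma_m)$, (A.2) gives $\mathbb P_{\theta^0}(\vartheta\in B)\ge7/8$. By (A.1), $\mathbb P_\theta(\vartheta\in B)$ is positive for all $\theta$, and it is at least $\frac12e^{-4K^2\Gamma_m^2}$ on $B'$. Since $\Pi(B)=\int\mathbb P_\theta(\vartheta\in B)\,\Pi(d\theta)$, we obtain
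$$\Pi(B)>0,\qquad\Pi(B')\le2e^{4K^2\Gamma_m^2}\,\Pi(B). \tag{A.3}$$

Next let $Y^0$ be an observation at noise level $\epsilon_0$, and let $G$ be the event $\{\Pi(B'\mid Y^0)\ge1/2\}$. For $\theta\in B$ we have $\Phi_{\epsilon_0}(\theta)\le\epsilon_0\Gamma_m$. Thus (A.2) and Markov's inequality give $\mathbb P_\theta(G)\ge3/4$.

Consider the numbers $r=3^i\cdot6\sqrt{K\epsilon_0}$, $i\ge0$, that do not exceed $\sqrt{\epsilon_0\Lambda_j}/4$. There are at least $\log_9\{\Lambda_j/(576K)\}$ of them. For each, put $\epsilon=r^2/(36K\Gamma_j)\le\epsilon_0$. Observe $Y$ at level $\epsilon$, draw $\vartheta$ from $\Pi(\cdot\mid Y)$, and realise $Y^0$ by adding independent noise of variance $\epsilon_0-\epsilon$ to $Y$.

Let $\theta\in B$ and $\theta'=\theta+re_j$. Then $\theta'\in\mathcal O$, $\Phi_\epsilon(\theta')\le\epsilon\Gamma_j$ and $|\theta_j|\le r/6$. Hence $\mathbb P_{\theta'}(|\vartheta_j-r|\le r/3)\ge7/8$. The second bound in (A.1), at level $\epsilon_0$, gives $\mathbb P_{\theta'}(G)\ge5/8$. The first bound, at level $\epsilon$, now yields
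$$\mathbb P_\theta\big(\{|\vartheta_j-r|\le r/3\}\cap G\big)\ge\tfrac14e^{-36K\rho_j}. \tag{A.4}$$

Let $\mathbb P_\Pi$ be the joint law when $\theta$ is drawn from $\Pi$. Under $\mathbb P_\Pi$, the pair $(\vartheta,Y^0)$ has the same law as $(\theta,Y^0)$, and this law does not depend on $r$. The intervals $[2r/3,4r/3]$ are disjoint. Integrating (A.4) over $B$ and summing over $r$ therefore gives
$$\tfrac14e^{-36K\rho_j}\,\Pi(B)\,\log_9\frac{\Lambda_j}{576K}\le\mathbb P_\Pi(G)\le2\,\Pi(B').$$
The last step is Markov's inequality. Together with (A.3), this shows $\log\Lambda_j=O(e^{36K\rho_j})$, and (B) follows.

*Part (iii).* Fix $j>m$ and put $r=4\sqrt{K\epsilon\Gamma_j}$, with $\epsilon$ so small that $\theta'=\theta^0+re_j\in\mathcal O$. For $A=\{|\hat\theta_j|\ge r/2\}$, Markov's inequality gives $\mathbb P_{\theta'}(A)\ge3/4$ and $\mathbb P_{\theta^0}(A)\le\Gamma_m/(4\Gamma_j)$. By (A.1), $\Lambda_j\le\Gamma_j\le\Gamma_me^{16K\rho_j}$, which gives (C).

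*Part (iv).* Suppose that $\hat\theta$ is sharp, and that $\Lambda_j\log\Lambda_j\ge2\delta S_j$ along a subsequence for some $\delta>0$. Take $\epsilon=1$ and $\theta=re_j$ with $r^2=\delta S_j$. Since $\mathcal R_1(0)=0$, we have $\mathbb E_0\|\hat\theta\|^2\le C_1$. By the Cauchy–Schwarz inequality,
$$(\mathbb E_\theta\hat\theta_j)^2\le C_1e^{r^2/\Lambda_j}\le C_1\Lambda_j^{1/2}=o(r^2).$$
The risk at $\theta$ is thus at least $(1-o(1))r^2$. The filter equal to $\delta/(1+\delta)$ on $\{1,\dots,j\}$ and zero afterwards shows that $\mathcal R_1(\theta)\le r^2/(1+\delta)$. This contradicts (3.3) for $\kappa<\delta$. ∎

**Proof of Proposition 3.2.** Let $p_j=\Pi(|\vartheta_j|>\sup_{i\ne j}|\vartheta_i|)$. Since $\sum_jp_j\le1$, there are indices $j_1\ge16$ and $j_{n+1}\ge2j_n$ with $p_{j_n}\le1/j_n$. Put $\Lambda_j=j/\log\log j$ at these indices and $\Lambda_j=1$ elsewhere. Then $j\le S_j\le3j$, so (B) holds.

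Suppose (3.2) holds. Then, for some $K\ge1$ and $\epsilon=1$, we have $\mathbb P_\theta(\|\vartheta-\theta\|^2>K\Phi^\circ_1(\theta))\le1/2$ for all $\theta$. Choose $D$ with $\Pi(\|\theta\|\le D)\ge1/2$. Take $j=j_n$ with $S_j\ge D^2$, and put $r=6\sqrt{KS_j}$.

If $\|\theta\|\le D$, the event $\|\vartheta-re_j\|\le r/3$ has probability at least $1/2$ under $\theta+re_j$. On this event the $j$th coordinate of $\vartheta$ is strictly the largest in absolute value. Applying (A.1) and integrating over $\Pi$ gives
$$p_j\ge\tfrac18e^{-36K\rho_j}\ge\tfrac18(\log j)^{-108K}.$$
For large $n$ this contradicts $p_j\le1/j$. ∎

## Appendix B: Proofs of Section 4

### B.1 Bounds for one cell

We work under Assumption 1, and also under Assumption 2 when the prior is $\Pi$. The letter $C$ denotes constants depending only on $R$.

Fix a cell $c$, and write $n,x,a$ for $n_c,x_c,a_c$. Note that $x\ge1$, $n\le e^x$ and $a\le1/4$. For $j\in c$, put
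$$Z_j=\frac{Y_j}{\sqrt\epsilon},\quad\mu_j=\frac{\lambda_j\theta_j}{\sqrt\epsilon},\quad\nu_j=\frac{\lambda_j\vartheta_j}{\sqrt\epsilon},\quad r_j=\frac{\Lambda_c^+}{\Lambda_j}\in[1,R_c],\quad s=\frac{\tau_c}{\epsilon\Lambda_c^+},$$
and $\beta=\|\mu\|^2$. Then $Z=\mu+\xi$, and a priori $\nu_j\mid s\sim\mathcal N(0,sr_j)$. Writing $\theta_c$ and $\vartheta_c$ for the restrictions to $c$, we have
$$\|\vartheta_c-\theta_c\|^2\le\epsilon\Lambda_c^+\|\nu-\mu\|^2\le R_c\|\vartheta_c-\theta_c\|^2,\qquad\|\theta_c\|^2\le\epsilon\Lambda_c^+\beta\le R_c\|\theta_c\|^2. \tag{B.1}$$

Let
$$H(s)=\Big(\frac s{1+\omega s}\Big)^a,\qquad H'(s)=as^{a-1}(1+\omega s)^{-a-1}.$$
The prior of $s$ is proportional to a measure $\bar H$, described as follows.

- Under $\Pi$, $\bar H$ has density $H'$, with $\omega=\epsilon\Lambda_c^+\exp(-e^x)\le R$.
- Under $\Pi_\epsilon$, we take $\omega=1$ and move the mass of $(0,1/2)$ to the point $0$.

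Put $w_j=sr_j/(1+sr_j)$ and $w=s/(1+s)$, so that $w\le w_j\le Rw$. Define
$$L(s)=\prod_j(1-w_j)^{1/2}e^{w_jZ_j^2/2},\qquad v(s)=\sum_j(1-w_j)Z_j^2 .$$
The posterior of $s$ is proportional to $L\,d\bar H$. A posterior draw is $\nu_j=w_jZ_j+\sqrt{w_j}\,\zeta_j$, with $\zeta$ standard normal and independent of $(s,Z)$. Hence
$$\nu_j-\mu_j=-(1-w_j)Z_j+\xi_j+\sqrt{w_j}\,\zeta_j=-(1-w_j)\mu_j+w_j\xi_j+\sqrt{w_j}\,\zeta_j. \tag{B.2}$$
We also use the chi-square bound
$$\mathbb P_\theta\big(\|\xi\|^2+\|\zeta\|^2>4(n+x)\big)\le e^{-x}. \tag{B.3}$$

**Lemma B.1.** *Let $0<\gamma\le1/2$ under $\Pi$, and $\gamma=1/2$ under $\Pi_\epsilon$. For every $Z$,*
$$E\Big[\exp\frac{\gamma\,v(s)}{2(1+\gamma)}\ \Big|\ Z\Big]\le C\exp(9x+nR_c\gamma/2).$$
*In particular, $E[v(s)\mid Z]\le N:=(1+\gamma)R_cn+Cx/\gamma$.*

*Proof.* For $g\in[\gamma,\gamma+1/(2n)]$, put $s'=s+g(1+s)$. Then
$$1+g\le\frac{1+s'r_j}{1+sr_j}\le1+R_cg.$$
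Since $L(s)$ is proportional to $e^{-v(s)/2}\prod_j(1+sr_j)^{-1/2}$, it follows that
$$L(s)\exp\frac{\gamma\,v(s)}{2(1+\gamma)}\le e^{nR_c\gamma/2+R/4}L(s').$$
Average over $g$, integrate with respect to $\bar H(ds)$, and change variables from $g$ to $s'$. As $g\le1$, we have $(s'-1)/2\le s\le s'$. The right-hand side becomes $e^{nR_c\gamma/2+R/4}\int_\gamma^\infty L(s')k(s')\,ds'$, where
$$k(s')\le\frac{4n}{1+s'}\,\bar H\big([(s'-1)_+/2,\ s']\big).$$

For $s$ in the last interval, $1+\omega s'\le(2+R)(1+\omega s)$. Its mass is therefore at most $(2+R)^2s'H'(s')/a$. This remains true under $\Pi_\epsilon$, because for $s'\ge1/2$ moving mass from $(0,1/2)$ to $0$ does not increase the mass of the interval. Thus $k\le Cna^{-1}H'\le Ce^{9x}H'$.

On $[\gamma,\infty)$ the density of $\bar H$ is $H'$ in both cases. Dividing by $\int L\,d\bar H$ proves the first claim. The second follows from Jensen's inequality. ∎

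**Lemma B.2.** *Let $\eta=\exp(-2e^x)$ under $\Pi$, and $\eta=0$ under $\Pi_\epsilon$. Then*
$$\mathbb P_\theta\big(w>8R\beta/(n+x)+\eta\big)\le Ce^{-x}.$$

*Proof.* Denote the threshold by $w_*$. We may assume $w_*<1$. Let $s_0=w_*/(1-w_*)$ under $\Pi$, and let $s_0$ be the maximum of this number and $1/2$ under $\Pi_\epsilon$. It suffices to bound $\mathbb P_\theta(s\ge s_0)$. In both cases $s_0\ge\exp(-2e^x)$.

On $[0,1/(nR)]$ we have $L\ge e^{-1/2}$. Hence
$$\int L\,d\bar H\ge e^{-1/2}(nR+\omega)^{-a}\ge1/C.$$
Put $s_i=s_0e^{i/n}$. Since $sL'/L\ge-n/2$, we have $L\le e^{1/2}L(s_i)$ on $[s_{i-1},s_i]$. This interval has $\bar H$-mass at most $as_i^a$. Using $p\le\sqrt p$ for the posterior probability $p$ of each interval, we obtain
$$\mathbb P_\theta(s\ge s_0)\le C\sqrt a\sum_{i\ge1}s_i^{a/2}\,\mathbb E_\theta L(s_i)^{1/2}. \tag{B.4}$$

For deterministic $s$, Gaussian integration gives
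$$\mathbb E_\theta L(s)^{1/2}=\prod_j\Big\{\frac{1-w_j}{(1-w_j/2)^2}\Big\}^{1/4}\exp\frac{w_j\mu_j^2}{4-2w_j}.$$
Each term in braces is at most $1-w^2/4$, and also at most $4/(1+s)$. Use the second bound for one index and the first for the others. This yields
$$\mathbb E_\theta L(s)^{1/2}\le2(1+s)^{-1/4}\exp(-nw^2/16+Rw\beta/2).$$
For $s\ge s_0$ we have $Rw\beta/2\le w^2(n+x)/16$, so the exponential is at most $e^{x/16}$. Finally,
$$\sum_is_i^{a/2}(1+s_i)^{-1/4}\le\sum_i\min(1,s_i^{-1/8})\le n(2e^x+9)\le Ce^{2x}.$$
Thus (B.4) is at most $C\exp(-4x+x/16+2x)\le Ce^{-x}$. ∎

**Lemma B.3.** *(i) We have $\mathbb E_\theta\|\nu-\mu\|^2\le C(n+x)$. With probability at least $1-Ce^{-x}$,*
$$\|\nu-\mu\|^2\le C\min\{n+x,\ \beta+\eta(n+x)\}.$$
*(ii) If $x\le K_1n$, then with probability at least $1-2e^{-x}$ we have $\|\nu-\mu\|^2\ge\delta\min(\beta,n)$, where $\delta>0$ depends only on $R$ and $K_1$.*

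*Proof.* (i) The two expressions in (B.2) give
$$\|\nu-\mu\|^2\le3\{v(s)+\|\xi\|^2+\|\zeta\|^2\},\qquad\|\nu-\mu\|^2\le3\{\beta+Rw(\|\xi\|^2+\|\zeta\|^2)\}.$$
By Lemma B.1 with $\gamma=1/2$, the bound $v(s)\le C(n+x)$ holds in expectation and with probability at least $1-e^{-x}$. Now use (B.3) and Lemma B.2.

(ii) Given $(s,Z)$ with $s>0$, the density of $\nu$ is at most $(2\pi w)^{-n/2}$. A ball of radius $\sqrt{\delta_1nw}$ has volume at most $(2\pi e\delta_1w)^{n/2}$. With $\delta_1=e^{-2K_1-1}$, we therefore have
$$\|\nu-\mu\|^2\ge\delta_1nw$$
with probability at least $1-e^{-x}$. For $s=0$ this inequality is trivial. It proves the claim when $w>1/(2R)$.

If $w\le1/(2R)$, then $1-w_j\ge1/2$ for all $j$. Outside the event in (B.3), the second expression in (B.2) gives
$$\sqrt\beta/2\le\|\nu-\mu\|+\sqrt{8R(1+K_1)nw}\le\big\{1+\sqrt{8R(1+K_1)/\delta_1}\big\}\,\|\nu-\mu\|.\qquad∎$$

**Lemma B.4.** *Under $\Pi$, let $\hat\mu=E[\nu\mid Z]$, and let $N$ be as in Lemma B.1. For every $h\in[0,1]$,*
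$$\mathbb E_\theta\|\hat\mu-\mu\|^2\le(1-h)^2\beta+h^2n+2h(N-n)+4a.$$

*Proof.* Direct differentiation shows
$$E\big[\|\nu\|^2-\langle\nu,Z\rangle\mid s,Z\big]=\sum_j\{w_j-w_j(1-w_j)Z_j^2\}=-2sL'(s)/L(s).$$
The function $sH'(s)$ vanishes at $0$ and at $\infty$, and its derivative is at most $aH'(s)$. Since $L$ is bounded, integration by parts gives
$$E[\|\nu\|^2\mid Z]\le\langle\hat\mu,Z\rangle+2a. \tag{B.5}$$

Next, $\partial\hat\mu_j/\partial Z_j=\operatorname{Var}(\nu_j\mid Z)\le1+Z_j^2$. Gaussian integration by parts (Stein's identity) gives
$$\mathbb E_\theta\langle\hat\mu,\xi\rangle=\mathbb E_\theta\|\nu\|^2-\mathbb E_\theta\|\hat\mu\|^2.$$
Combined with (B.5), this yields $\mathbb E_\theta\|\hat\mu\|^2\le\mathbb E_\theta\langle\hat\mu,\mu\rangle+2a$. Therefore
$$\mathbb E_\theta\|\hat\mu-\mu\|^2\le\beta+4a-\mathbb E_\theta\|\hat\mu\|^2.$$

Finally, $\langle\hat\mu,Z\rangle=\|Z\|^2-E[v(s)\mid Z]\ge\|Z\|^2-N$. Hence
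$$\|\hat\mu\|^2\ge2h\langle\hat\mu,Z\rangle-h^2\|Z\|^2\ge(2h-h^2)\|Z\|^2-2hN.$$
The claim follows because $\mathbb E_\theta\|Z\|^2=n+\beta$. ∎

### B.2 Proof of Proposition 4.1

Let $m$ attain the minimum defining $\Phi^\Gamma_\epsilon(\theta)$.

(i) Let $\eta_c$ be the number $\eta$ of Lemma B.2 for the cell $c$. The sum $T=\sum_c\Lambda_c^+\eta_c(n_c+x_c)$ vanishes under $\Pi_\epsilon$. Under $\Pi$ it is at most $2R\sum_ce^{x_c}\exp(-e^{x_c})<\infty$.

Given $\delta>0$, choose a finite family $\mathcal C_0$ of cells such that the failure probabilities in Lemma B.3(i), summed over the other cells, are at most $\delta$. For those other cells, use the first term of the minimum if $\min c\le m$, and the second term otherwise. By (B.1), with probability at least $1-\delta$,
$$\sum_{c\notin\mathcal C_0}\|\vartheta_c-\theta_c\|^2\le C\{\mathfrak b_m(\theta)+\epsilon(P_m+Q_m)+\epsilon T\}.$$
The cells in $\mathcal C_0$ contribute an error with expectation at most $C\epsilon\sum_{c\in\mathcal C_0}\Lambda_c^+(n_c+x_c)$. Neither $\mathcal C_0$ nor $C$ depends on $\theta$ or $\epsilon$, and $C$ does not depend on $\delta$. Markov's inequality now gives (3.2).

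(ii) Lemma B.4 and (B.1) give, for all $h\in[0,1]$ and $0<\gamma\le1/2$,
$$\mathbb E_\theta\|\hat\theta_c-\theta_c\|^2\le R_c(1-h)^2\|\theta_c\|^2+\epsilon\Lambda_c^+(h^2n_c+2h\Delta_c+4a_c), \tag{B.6}$$
where $\Delta_c=\{(1+\gamma)R_c-1\}n_c+Cx_c/\gamma$. Take $\gamma=1/2$, with $h=1$ if $\min c\le m$ and $h=0$ otherwise. The total risk is then at most
$$R\,\mathfrak b_m(\theta)+C\epsilon(P_m+Q_m)+4\epsilon\sum_c\Lambda_c^+a_c.$$
This proves (4.1).

(iii) Fix $0<\kappa\le1/2$ and put $\gamma=\kappa^2$. Let $(h_j)$ be a non-increasing filter with $\sum_j\Lambda_jh_j^2<\infty$. For the finitely many cells with $R_c>1+\gamma$, use (B.6) with $h=1$. They contribute at most $C_\kappa\epsilon$.

For the other cells, put $\bar h_c=h_{\min c}$ and use $h=\bar h_c\mathbf 1\{\bar h_c\ge\kappa\}$. Then $1-h\le(1-h_j)/(1-\kappa)$ for $j\in c$, and $h\le\bar h_c^2/\kappa$. Consequently
$$h^2n_c+2h\Delta_c\le\bar h_c^2V_c,\qquad V_c=(1+6\kappa)n_c+Cx_c/\kappa^3.$$
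By hypothesis, $\sum_{\min c\le i}\Lambda_c^+V_c\le(1+7\kappa)S_i+C_\kappa$ for all $i$. Multiplying by $h_i^2-h_{i+1}^2\ge0$ and summing over $i$ gives
$$\sum_c\bar h_c^2\Lambda_c^+V_c\le(1+7\kappa)\sum_j\Lambda_jh_j^2+C_\kappa.$$
The total risk is therefore at most
$$\frac{1+\kappa^2}{(1-\kappa)^2}\sum_j(1-h_j)^2\theta_j^2+(1+7\kappa)\,\epsilon\sum_j\Lambda_jh_j^2+C_\kappa\epsilon.$$
Since $\kappa$ and the filter were arbitrary, (3.3) follows. ∎

### B.3 Proof of Theorem 4.2

Put $z_k=K_02^{k+1}/M_k$, and let $j_k\in J_k$ attain $M_k$. Then $z_k\ge K_0\rho_{j_k}$. We use the bounds
$$\sum_{j\in J_k}\Lambda_j<2^{k+1},\qquad k+2\le2(1+\log\Lambda_j+\log\rho_j)\quad(j\in J_k). \tag{B.7}$$
Since $\log(n+2)\le2n$,
$$\sum_{c\subset J_k}\Lambda_c^+(n_c+x_c)\le3R\,2^{k+1}+M_k\sum_{l\ge0}2^{-l}(z_k+l)\le(3R+2K_0+2)\,2^{k+1}.$$
Summing over the $k$ with $2^k\le\Gamma_m$ shows that $P_m+Q_m=O(\Gamma_m)$. Moreover $R_c\le R$ and $\sum_ce^{-x_c}\le2\sum_ke^{-z_k}$.

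(i) Under (A), $\sum_ke^{-z_k}\le\sum_je^{-K_0\rho_j}<\infty$ for large $K_0$. Proposition 4.1(i) applies.

(ii) By (B.7), $k+2\le2\rho_j\log(3\Lambda_j)$ for $j\in J_k$. Under (B) this gives $z_k\ge2\log(k+2)$ for large $K_0$. Then $\sum_ke^{-z_k}<\infty$, and $\exp(e^{x_c})\ge e^{(k+2)^2}\ge\Lambda_c^+$ for $c\subset J_k$. Proposition 4.1(i) applies to $\Pi$.

(iii) By (4.3), each block is a single cell. As $z_k\to\infty$, we have $\Lambda_j/S_j\to0$ and so $S_j/S_{j-1}\to1$. For all large $k$, the cell $c=J_k$ is therefore non-empty and satisfies
$$n_cM_k\ge\sum_{j\in J_k}\Lambda_j\ge2^{k-1}.$$
In particular $x_c\le(4K_0+2)n_c$. By Lemma B.3(ii) and (B.1), there is a constant $\delta'>0$ such that
$$\|\vartheta_{J_k}-\theta_{J_k}\|^2\ge\delta'\min(\|\theta_{J_k}\|^2,\ \epsilon2^k)$$
holds simultaneously for all $k\ge k_0$. The exceptional probability tends to zero as $k_0\to\infty$, uniformly in $\theta$ and $\epsilon$.

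Take $k_0$ with $2^{k_0}>S_1$, and write $\Phi=\Phi^\circ_\epsilon(\theta)$. If $\Phi\le\epsilon2^{k_0}$, the asserted lower bound is trivial for $t\ge2^{k_0}$ and $K\ge1$. Otherwise choose $k_1\ge k_0$ with $\epsilon2^{k_1}<\Phi\le\epsilon2^{k_1+1}$, and let $m$ be the last index with $S_m<2^{k_1}$. Since $\epsilon S_m<\Phi$, we must have $\mathfrak b_m(\theta)\ge\Phi$. Thus
$$\sum_{k\ge k_1}\min(\|\theta_{J_k}\|^2,\ \epsilon2^k)\ge\min(\mathfrak b_m(\theta),\ \epsilon2^{k_1})\ge\Phi/2.$$
This proves the lower bound. The upper bound is part (i) or (ii). ∎

### B.4 Proofs of Theorem 4.3 and Corollary 4.5

**Proof of Theorem 4.3.** (i) By (C) and (B.7), $z_k\ge k+2$ for large $K_0$. Assumptions 1 and 2 follow as above. Moreover, $\sum_c\Lambda_c^+a_c\le2\sum_k2^{k+1}e^{-8(k+2)}<\infty$. Apply Proposition 4.1(ii).

(ii) Take $\Gamma=S$. Condition (D) says that $\log\Lambda_j=o(\rho_j)$. Since $\rho_j\Lambda_j=S_j\to\infty$, it forces $\rho_j\to\infty$. By (B.7), $\delta_k:=(k+2)M_k2^{-k}\to0$. Choose integers $1\le q_k\le k+1$ with $q_k\to\infty$ and $q_k^2\delta_k\to0$.

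Divide $J_k$ into the cells
$$\big\{j:\ 2^{k+i/q_k}\le S_j<2^{k+(i+1)/q_k},\quad2^{-(l+1)/q_k}M_k<\Lambda_j\le2^{-l/q_k}M_k\big\},$$
where $0\le i<q_k$ and $l\ge0$. Give each of them the weight $x_c=k+2$.

Since $1\le\Lambda_j<2^{k+1}$ on $J_k$, this block contains at most $(k+1)^3$ cells, each of size less than $2^{k+1}$. Hence Assumptions 1 and 2 hold with $R=2$, and $\sum_c\Lambda_c^+a_c<\infty$. Also $R_c\le2^{1/q_k}\to1$.

If $m\in J_k$, every cell with $\min c\le m$ lies in $\{j:S_j\le2^{1/q_k}S_m\}$. Together with $R_c\to1$, this gives $P_m\le(1+o(1))S_m$. Finally,
$$\sum_{c\subset J_k}\Lambda_c^+x_c\le\frac{q_k(k+2)M_k}{1-2^{-1/q_k}}\le2q_k^2\delta_k2^k=o(2^k),$$
so $Q_m=o(S_m)$. All parts of Proposition 4.1 apply. ∎

**Proof of Corollary 4.5.** On $\Theta$ we have $\Phi^\Gamma_\epsilon(\theta)\le(1\vee r)\Phi^\star_\epsilon$, and $\Phi^\star_\epsilon/\epsilon\to\infty$. The first claim follows from (3.2).

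For the second we use the theorem of Pinsker (1980); see also Cavalier and Tsybakov (2002). It states that, if $\max_{j\le m}\Lambda_j=o(S_m)$, there is a filter $h_j=(1-t_\epsilon\mathfrak a_j^{-1/2})_+$, with $t_\epsilon>0$, whose maximal risk over $\Theta$ is $1+o(1)$ times the minimax risk.

The existence of a sharp estimator implies (D) by Theorem 3.1(iv). Hence $\Lambda_j/S_j\to0$, and Pinsker's condition holds. His filter is non-increasing. The minimax risk divided by $\epsilon$ tends to infinity, because $\Theta$ contains a ball of every finite dimension. Now apply (3.3). ∎

### B.5 Proof of Theorem 4.6

In both cases $x_k\ge\log(n_k+2)$, $\sum_ke^{-x_k}<\infty$, $x_k=O(n_k)$ and $n_k\le2n_{k-1}$. For large $k$, the interval $I_{k-1}\cup I_k$ is covered by a bounded number of overlapping windows of the kind in the hypothesis. There is thus a constant $R_0$ such that $\Lambda_i\le R_0\Lambda_j$ for all $i,j\in I_{k-1}\cup I_k$ and all $k\ge2$.

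Put $V_k=\Lambda_{I_k}^+n_k$. For $m\in I_k$ with $k\ge2$,
$$\sum_{i<k}V_i\le R_0S_m,\qquad V_k\le2R_0\sum_{j\in I_{k-1}}\Lambda_j\le2R_0S_m.$$
Hence $P_m+Q_m=O(S_m)$.

In case (i), $\Lambda_{I_k}^+=O(R_0^k)$ and $\exp(e^{x_k})\ge e^{(k+2)^2}$. Assumptions 1 and 2 therefore hold for a suitable $R$, and Proposition 4.1(i) applies.

In case (ii), $\log\Lambda_{I_k}^+=O(k^{2b})=o(x_k)$. This gives Assumption 2 and $\sum_k\Lambda_{I_k}^+a_{I_k}<\infty$, so Proposition 4.1(i) and (ii) apply.

Under the additional hypothesis, $R_{I_k}\to1$ and $V_k/V_{k-1}\to1$. The latter implies $V_k=o(\sum_{i<k}V_i)$, so $P_m\le(1+o(1))S_m$. As $x_k/n_k\to0$, we also have $Q_m=o(S_m)$. Proposition 4.1(iii) completes the proof. ∎
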